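\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\e{\epsilon}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand\bfrac[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A simple on-line construction of Hamilton cycles\\ and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that in every round we are offered $K$ random edges on the vertex set $[n]$ and may keep at most one of them. Anastos proved that for $K=O(\log n)$ one can w.h.p.\ obtain a Hamiltonian graph with $(1+\e)n$ edges in $(1+\e)(1+(\log n)/2K)n$ rounds, where $\e=O(1/\log\log n)$. His proof rests on a robust Hamiltonicity theorem for the strong $4$-core of a random graph. We give a short proof from first principles. It works for all $K\leq n/3$, gives $\e=O((\log n)^{-1/10})$, and also yields the corresponding result for perfect matchings.

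We first reduce the problem to the case $K=1$. We then cover the vertices greedily by paths and join the paths using P\'osa rotations. The probabilistic analysis needs only union bounds and Markov's inequality.
\end{abstract}

\section{Introduction}

Put $N=\binom n2$ and list the edges of the complete graph on $[n]$ in a uniformly random order $e_1,\dots,e_N$. This is the random graph process. By a theorem of Bollob\'as \cite{bollobas} and of Ajtai, Koml\'os and Szemer\'edi \cite{aks}, w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} a Hamilton cycle appears as soon as every vertex has degree at least $2$, which takes $(0.5+o(1))n\log n$ steps. The cycle uses a vanishing fraction of the edges seen by then. How few edges do we have to keep, if each edge must be kept or discarded when it arrives?

This question is due to Frieze, Krivelevich and Michaeli \cite{fkm}. They showed that $O(n)$ edges suffice at the hitting time, and that for fixed $\e>0$ it is enough to keep $(1+\e)n$ edges if $O_\e(n\log n)$ steps are allowed. Anastos \cite{anastos} proved that the number of steps and the number of kept edges can be asymptotically optimal simultaneously.

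A related question concerns the Achlioptas process, in which every round offers $K$ random edges and exactly one of them is kept. Krivelevich, Lubetzky and Sudakov \cite{kls} showed that Hamiltonicity requires $(1-o(1))(1+(\log n)/2K)n$ rounds w.h.p. They attained this bound for $K=o(\log n)$ and for $K=\omega(\log n)$, and came within a factor of $3$ for $K=\Theta(\log n)$. The result of \cite{anastos} closes this gap as well.

The following model from \cite{anastos}, which we call the \emph{$K$-process}, covers both questions. Our graph on $[n]$ is initially empty. Each round presents a uniformly random set of $K=K(n)$ of its non-edges, and before the next round we select at most one of these and add it to the graph for good. Write $(t,b)\in\cB_{HAM}$ if some on-line algorithm w.h.p.\ obtains, within $t$ rounds, a Hamiltonian graph with at most $b$ edges. The algorithm may be randomized, and its running time is not restricted. Define $\cB_{PM}$ in the same way for graphs containing a matching of size $\lfloor n/2\rfloor$. In the next two theorems $\e=C(\log n)^{-1/10}$, where $C$ is a sufficiently large absolute constant.

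\begin{theorem}\label{thm:ham}
If $1\leq K\leq n/3$, then
$$\bigg((1+\e)\bigg(1+\frac{\log n}{2K}\bigg)n,\ (1+\e)n\bigg)\in\cB_{HAM}.$$
\end{theorem}

\begin{theorem}\label{thm:pm}
If $1\leq K\leq n/3$, then
$$\bigg((1+\e)\bigg(0.5+\frac{\log n}{2K}\bigg)n,\ (0.5+\e)n\bigg)\in\cB_{PM}.$$
\end{theorem}

Since $\e=o(1/\log\log n)$, Theorem \ref{thm:ham} contains the main theorem of \cite{anastos}, in which $K=O(\log n)$ and the two error terms are $250/\log\log n$ and $11/\log\log n$. Theorem \ref{thm:pm} is proved in \cite{anastos} with those same error terms. For $K=1$ and constant $\e$ it has a more elementary proof in \cite{fkm}.

\begin{remark}\label{rem:variant}
We prove both theorems also for the $K$-process \emph{without repetitions}, in which each round draws its $K$ edges from those that no earlier round has presented.
\end{remark}

The only earlier proof of the Hamiltonicity result that we know of is the one in \cite{anastos}. It builds a random graph on a small vertex set, covers the vertices outside its strong $4$-core by paths, and reroutes these until all of them end in the neighborhood of the core. A robust Hamiltonicity theorem from \cite{core} then supplies the cycle. The present proof uses no core and no Hamiltonicity theorem, and it has no case distinctions on $K$. Two observations make this possible. First, an algorithm that keeps $b$ out of $t$ edges when $K=1$ can be run in about $b+t/K$ rounds of the $K$-process. Second, the vertices explored by rotations form a connected set. It is therefore enough to prove expansion for connected sets that are not too small, and for these sets the vertices that received too few edges can be ignored.

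The other ingredients are borrowed. Our first three phases are modeled on Phases 2, 4 and 5 of \cite{anastos}. Rotations and the counting argument in Lemma \ref{lem:rotate} are due to P\'osa \cite{posa}. Deriving expansion from local sparseness and then waiting for boosters is standard, and is done for the Achlioptas process in \cite{kls}. Completing a cycle with non-edges and removing these one at a time is also a known device, see for instance \cite{palmer}. A spanning tree count like the one in Lemma \ref{lem:typical}(d) appears in \cite[Section 3]{core}.

Section 2 contains the reduction to $K=1$ and four properties of the random graph process. Theorem \ref{thm:ham} is proved in Section 3 and Theorem \ref{thm:pm} in Section 4. Throughout, $n$ is large, rounding is ignored, and graphs on $[n]$ are identified with their edge sets. We write $N_H(U)$ for the set of vertices, possibly in $U$, that have a neighbor in $U$ in the graph $H$. All our union bounds use the following estimate.

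\begin{lemma}\label{lem:prob}
Let $A,D$ be disjoint sets of edges, $t\leq N$ and $I\subseteq[N]$. Then
$$\Pr\big(A\subseteq\{e_1,\dots,e_t\}\text{ and }e_i\notin D\text{ for all }i\in I\big)\leq \bfrac tN^{|A|}e^{-|D|(|I|-|A|)/N}.$$
\end{lemma}

\begin{proof}
The first condition has probability at most $(t/N)^{|A|}$. Given the positions of the edges of $A$, reveal the other positions in $I$ one by one. There are at least $|I|-|A|$ of them. Until an edge of $D$ has appeared, each holds one with probability at least $|D|/N$.
\end{proof}

\section{The random graph process}

The first lemma lets us work with the random graph process alone. It also explains the two terms in the number of rounds: a round is spent either on selecting one edge or on rejecting $K$ edges.

\begin{lemma}\label{lem:reduce}
Let $t\leq n\log n$, $b\leq 1.1n$ and $K\leq n/3$. Let $\cA$ be a deterministic on-line algorithm that sees $e_1,\dots,e_t$ and never selects more than $b$ of them. Then $\cA$ can be simulated in the $K$-process, with or without repetitions, so that w.h.p.\ the simulation takes at most $b+(t+n)/K+1$ rounds.
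\end{lemma}

\begin{proof}
In each round, read the presented edges one at a time in random order. Call an edge \emph{new} if it has never been read before, and \emph{old} otherwise. Skip the old edges and pass the new ones to $\cA$. When $\cA$ selects an edge, select it and leave the rest of that round unread. Stop once $\cA$ has received $t$ edges. Every round but the last either selects an edge or reads $K$ edges. So if there are $s$ readings in total, there are at most $b+s/K+1$ rounds.

Without repetitions we have $s=t$, and the process does not run out of edges because $Kb+t+K<N$. Nothing is revealed about the unread edges. Hence, by symmetry, each edge read is uniform among the new edges given the earlier readings, and the input of $\cA$ is distributed as $e_1,\dots,e_t$.

With repetitions, the next edge read is uniform among the edges that are neither selected nor already read in the current round. These are all the new edges and at most $t$ old ones. So again the input of $\cA$ has the right distribution, and each reading is skipped with probability at most $t/(N-t)$. The expected number of skips among the first $t+n$ readings is thus $O(\log^2n)$. By Markov's inequality there are w.h.p.\ at most $n$ of them, and then $s\leq t+n$.
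\end{proof}

From now on let $L=\log n$ and
$$m=nL^{-0.8},\qquad d=L^{0.5},\qquad k=100L^{0.2},\qquad r=nL^{0.9},\qquad t=nL/2+4r.$$
Fix a set $W$ of $md$ vertices. Let $G=\{e_1,\dots,e_t\}$, and split $e_1,\dots,e_t$ into consecutive blocks $E_1,E_2,E_3,E_4$ of lengths $r$, $nL/2+r$, $r$ and $r$ respectively.

\begin{lemma}\label{lem:typical}
W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] Every set of $m$ vertices spans an edge of $E_1$.
\item[(b)] Every vertex lies in at least $d$ edges of $E_2$.
\item[(c)] If $1\leq|S|\leq m$, then fewer than $|S|/6$ vertices have degree at least $k$ in $G[S]$.
\item[(d)] If $d\leq|S|\leq m$ and $G[S]$ is connected, then fewer than $|S|/6$ vertices of $S$ have no $E_3$-neighbor in $W\setminus S$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:prob} four times. Put $p=2L/n$, so that $t/N\leq p$.

(a) Since $mr/n^2=L^{0.1}$, the failure probability is at most
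$$\binom nm e^{-\binom m2r/N}\leq\Big(eL^{0.8}e^{-L^{0.1}/2}\Big)^m=o(1).$$

(b) Choose a vertex and the set $A$ of its fewer than $d$ edges in $E_2$, and let $D$ consist of the other pairs containing that vertex. The failure probability is at most
$$n\sum_{j<d}(np)^je^{-(n-d)(nL/2+r-d)/N}\leq nd(2L)^de^{-L-2L^{0.9}+o(1)}=o(1).$$

(c) A violating set of size $j$ spans at least $kj/12$ edges of $G$. As $6ejp/k\leq j/(2m)$, the failure probability is at most
$$\sum_{j=1}^m\binom nj\binom{\binom j2}{kj/12}p^{kj/12}\leq\sum_{j=1}^m\bigg(\frac{en}j\bfrac{6ejp}k^{k/12}\bigg)^j\leq\sum_{j=1}^m\Big(\frac{en}m\,2^{-k/12}\Big)^j=o(1).$$

(d) Choose a set $S$ of size $j$, a spanning tree $A$ on $S$, and a set $S'\subseteq S$ of at least $j/6$ vertices. Let $D$ consist of the pairs between $S'$ and $W\setminus S$. Then $|D|\geq jmd/12$ and $(r-j)/N\geq r/n^2$, while $mdr/n^2=L^{0.6}$. So the probability that $A\subseteq G$ and $D\cap E_3=\emptyset$ for some such choice is at most
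$$\sum_{j=d}^m\binom njj^{j-2}2^jp^{j-1}e^{-jL^{0.6}/12}\leq n\sum_{j\geq d}\Big(4eL\,e^{-L^{0.6}/12}\Big)^j=ne^{-\Omega(L^{1.1})}=o(1).$$
This completes the proof.
\end{proof}

Let $\cE$ be the event that (a)--(d) hold.

\section{Constructing a Hamilton cycle in four phases}

We now give an algorithm for the random graph process. Phase $i$ examines the edges of $E_i$ in order, and $B$ always denotes the graph of edges selected so far. Phase 1 covers $[n]$ by at most $m$ paths. Phase 2, the only long one, gives each endpoint $d$ further neighbors, so that rotations can get started. In Phase 3 every vertex that may become an endpoint tries to collect $k$ neighbors in $W$. Some vertices fail, and we do nothing about them. Phase 4 closes the gaps between the paths one at a time.

\begin{algorithm}[H]
\caption{Phase 1}
\begin{algorithmic}[1]
\State Select an edge of $E_1$ if it joins endpoints of two different components of $B$. (Every component is a path, and an isolated vertex is its own endpoint.)
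\State Let $F$ be the resulting graph and $X$ the set of endpoints of its paths.
\State If $F$ has more than $m$ paths, stop and return FAILURE.
\end{algorithmic}
\end{algorithm}

Take one endpoint from each path of $F$. Any two of these vertices were endpoints of different paths throughout Phase 1, so no edge of $E_1$ joins them. By Lemma \ref{lem:typical}(a), FAILURE is not returned when $\cE$ occurs.

\begin{algorithm}[H]
\caption{Phase 2}
\begin{algorithmic}[1]
\State For each $v\in X$, select the first $d$ edges of $E_2$ that contain $v$, or all of them if there are fewer.
\State Let $Y$ consist of $W$, $X$ and the endpoints of the edges just selected. Let $T=Y\cup N_F(Y)$.
\end{algorithmic}
\end{algorithm}

As $|X|\leq2m$, we have $|Y|\leq md+2m+2md\leq4md$ and $|T|\leq3|Y|\leq12md$.

\begin{algorithm}[H]
\caption{Phase 3}
\begin{algorithmic}[1]
\State For each $v\in T$, select the first $k$ edges of $E_3$ that join $v$ to $W$, or all of them if there are fewer.
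\end{algorithmic}
\end{algorithm}

Fix a set $M$ of at most $m$ pairs inside $X$ that link the paths of $F$ into a single cycle on $[n]$. A \emph{gap} is a pair in $M\setminus B$. Let $\mu(B)\leq m$ be the least number of gaps on a Hamilton cycle of $B\cup M$. Thus $B$ is Hamiltonian exactly when $\mu(B)=0$. A \emph{booster} is a pair $xy$ inside $T$ with $\mu(B\cup\{xy\})<\mu(B)$.

\begin{algorithm}[H]
\caption{Phase 4}
\begin{algorithmic}[1]
\State Select an edge of $E_4$ if it is a booster for the current graph $B$.
\end{algorithmic}
\end{algorithm}

Phase 4 selects at most $m$ edges. So the total number of selected edges never exceeds
\begin{equation}\label{eq:budget}
b:=n+2md+12mdk+m=\big(1+O(L^{-0.1})\big)n.
\end{equation}
Every edge selected after Phase 1 lies inside $T$, and $N_F(Y)\subseteq T$. Hence at all times
\begin{equation}\label{eq:closed}
N_B(Y)\subseteq T.
\end{equation}
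The next two lemmas are deterministic. In both, $B$ is the selected graph at an arbitrary moment of Phase 4.

\begin{lemma}\label{lem:expand}
Assume $\cE$. Let $R\subseteq T$ contain a vertex of $X$, and put $S=R\cup(N_B(R)\cap Y)$. If $B[S]$ is connected and $|S|\leq3|R|$, then $|R|>m/3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:typical}(b), Phase 2 gives every vertex of $X$ at least $d$ neighbors in $Y$, so $|S|\geq d$. Let $z\in R$. Since $W\subseteq Y$, all selected edges from $z$ to $W$ end in $S$. Phase 3 selects either at least $k$ of the $E_3$-edges from $z$ to $W$, or all of them. So $z$ has degree at least $k$ in $G[S]$, or it has no $E_3$-neighbor in $W\setminus S$. If $|S|\leq m$, then Lemma \ref{lem:typical}(c) and (d) give $|R|<|S|/6+|S|/6$, a contradiction. Therefore $|R|\geq|S|/3>m/3$.
\end{proof}

\begin{lemma}\label{lem:rotate}
Assume $\cE$. Suppose that $B\cup M$ has a Hamilton path with at most $g$ gaps from a vertex $a$ to a vertex of $X$. Then for more than $m/3$ vertices $z\in T$ it has a Hamilton path with at most $g$ gaps from $a$ to $z$.
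\end{lemma}

\begin{proof}
Among the Hamilton paths of $B\cup M$ that start at $a$ and end in $X$, let $P$ have the fewest gaps. Given a Hamilton path $a\dots y\,y^+\dots z$ with $y\in Y$ and $yz\in B$, the \emph{rotation} at $y$ replaces $yy^+$ by $yz$ and produces the path $a\dots y\,z\dots y^+$. (We allow $y=a$, and also $y^+=z$, in which case nothing changes.) A rotation adds no gap. Let $R$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations, and put $S=R\cup(N_B(R)\cap Y)$. The set $R$ meets $X$, and it suffices to check the other hypotheses of Lemma \ref{lem:expand}.

None of these rotations removes a gap $yy^+$, since the new path would end at $y^+\in X$ and have fewer gaps than $P$. So each rotation moves the last vertex from $z$ to $y^+$ along two edges $zy,yy^+$ of $B$, through a vertex $y\in S\cap Y$. It follows that $B[S]$ is connected and, by \eqref{eq:closed}, that $R\subseteq T$.

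It remains to show that $S\subseteq R\cup N_P(R)$, which gives $|S|\leq3|R|$. Suppose that $y\in S$ and that neither $y$ nor its neighbors on $P$ lie in $R$. Then $y\in Y$, and $yz\in B$ for the last vertex $z$ of some path $Q$ obtained from $P$ by rotations. Every edge removed by a rotation meets $R$, so the edges of $P$ at $y$ all survive in $Q$. As $y\notin R$, it has the same degree in both paths, and hence the same neighbors. Rotating $Q$ at $y$ shows that one of these neighbors is in $R$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ham}]
We first show that if $\cE$ occurs and $\mu(B)\geq1$, then there are at least $m^2/18$ boosters. Delete a gap $uv$ from a Hamilton cycle of $B\cup M$ with $\mu(B)$ gaps. This leaves a Hamilton path with $g=\mu(B)-1$ gaps and with endpoints $u,v\in X$. By Lemma \ref{lem:rotate} with $a=u$, more than $m/3$ vertices $z\in T$ are joined to $u$ by a Hamilton path with at most $g$ gaps. Since $u\in X$, the lemma applies again with $a=z$. It joins each such $z$ to more than $m/3$ vertices $z'\in T$ by Hamilton paths with at most $g$ gaps. Each pair $zz'$ is a booster, and is counted at most twice.

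Call a step of Phase 4 \emph{promising} if, just before it, at least $m^2/20$ boosters have not yet been presented. This depends only on the past. Given the past, a promising step selects an edge with probability at least $m^2/(20N)$. At most $m$ edges are ever selected in Phase 4, so the expected number of promising steps is at most
$$m\cdot\frac{20N}{m^2}\leq10nL^{0.8}=o(r).$$
By Markov's inequality and Lemma \ref{lem:typical}, w.h.p.\ $\cE$ occurs and one of the $r$ steps of Phase 4 is not promising. Before that step there are fewer than $m^2/20+t<m^2/18$ boosters. Hence $\mu(B)=0$, and $B$ is Hamiltonian.

Finally, we run this algorithm in the $K$-process by Lemma \ref{lem:reduce}. By \eqref{eq:budget} it selects at most $(1+O(L^{-0.1}))n$ edges. Since $t=(1+8L^{-0.1})nL/2$, w.h.p.\ it takes at most
$$b+\frac{t+n}K+1=\big(1+O(L^{-0.1})\big)\bigg(1+\frac L{2K}\bigg)n$$
rounds, with absolute implied constants.
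\end{proof}

\section{Concluding Remarks}

1. The same algorithm proves Theorem \ref{thm:pm} after two changes. In Phase 1 we build a matching $F$ greedily, let $X$ be the set of vertices it misses, and return FAILURE if $|X|>m$. The set $X$ spans no edge of $E_1$, so this does not happen when $\cE$ occurs. In Phase 4 a booster is a pair inside $T$ whose addition increases the matching number of $B$. At most $m$ boosters are selected, so the total number of selected edges is at most $(0.5+O(L^{-0.1}))n$. Both \eqref{eq:closed} and Lemma \ref{lem:expand} remain valid.

Assume $\cE$, and let $P$ be a maximum matching of $B$ that misses two vertices $a$ and $v$, with $v\in X$. We claim that for more than $m/3$ vertices $z\in T\setminus\{a\}$ some maximum matching misses both $a$ and $z$. Start from $P$ with a mark on $v$. If the mark is on an uncovered vertex $z$ and $zy\in B$ with $y\in Y$, then by maximality the current matching has an edge $yy^+$. A \emph{move} replaces $yy^+$ by $yz$ and transfers the mark to $y^+$. It leaves $a$ uncovered and unmarked. Let $R$ be the set of vertices that the mark can reach, and put $S=R\cup(N_B(R)\cap Y)$. As before, $B[S]$ is connected and $R\subseteq T$. A vertex $y\in S\setminus R$ loses its matching edge in some sequence of moves. Only a marked vertex can go from uncovered to covered, so $y$ is covered by $P$, and the first edge it loses is its edge in $P$. Every removed edge meets $R$, so $y\in N_P(R)$. Thus $|S|\leq2|R|$, and Lemma \ref{lem:expand} proves the claim.

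If $B$ has no matching of size $\lfloor n/2\rfloor$, then augmenting $F$ gives a maximum matching that misses two vertices of $X$. Two applications of the claim give $m^2/18$ boosters. The last two paragraphs of the proof of Theorem \ref{thm:ham}, now with $b=(0.5+O(L^{-0.1}))n$, complete the proof of Theorem \ref{thm:pm}.

\medskip
\noindent 2. In the Achlioptas process an edge has to be kept in every round. When the simulation of Lemma \ref{lem:reduce} reads a whole round and selects nothing, we may keep any edge of that round. This edge is old from then on, so the proof of the lemma is unaffected. Hence the upper bound $(1+o(1))(1+(\log n)/2K)n$ on the Hamiltonicity threshold, obtained in \cite{kls} and \cite{anastos} by separate arguments for different ranges of $K$, follows from one argument for all $K\leq n/3$.

\begin{thebibliography}{9}

\bibitem{aks}
Mikl\'os Ajtai, J\'anos Koml\'os, and Endre Szemer\'edi.
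\newblock First occurrence of Hamilton cycles in random graphs.
\newblock {\em North-Holland Mathematics Studies}, 115:173--178, 1985.

\bibitem{core}
Michael Anastos.
\newblock A note on long cycles in sparse random graphs.
\newblock arXiv:2105.13828, 2021.

\bibitem{anastos}
Michael Anastos.
\newblock Constructing Hamilton cycles and perfect matchings efficiently.
\newblock arXiv:2209.09860, 2022. Extended abstract in the proceedings of EUROCOMB'23.

\bibitem{bollobas}
B\'ela Bollob\'as.
\newblock The evolution of sparse graphs.
\newblock In {\em Graph Theory and Combinatorics}, pages 35--57. Academic Press, 1984.

\bibitem{fkm}
Alan Frieze, Michael Krivelevich, and Peleg Michaeli.
\newblock Fast construction on a restricted budget.
\newblock {\em Random Structures \& Algorithms}, 67(4):e70031, 2025.

\bibitem{kls}
Michael Krivelevich, Eyal Lubetzky, and Benny Sudakov.
\newblock Hamiltonicity thresholds in Achlioptas processes.
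\newblock {\em Random Structures \& Algorithms}, 37(1):1--24, 2010.

\bibitem{palmer}
Edgar M. Palmer.
\newblock The hidden algorithm of Ore's theorem on Hamiltonian cycles.
\newblock {\em Computers \& Mathematics with Applications}, 34(11):113--119, 1997.

\bibitem{posa}
Lajos P\'osa.
\newblock Hamiltonian circuits in random graphs.
\newblock {\em Discrete Mathematics}, 14(4):359--364, 1976.

\end{thebibliography}
\end{document}
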